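\documentclass[a4paper,11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcounter{seg}[section]
\renewcommand{\theseg}{\thesection.\arabic{seg}}
\newcommand{\seg}{\par\medskip\refstepcounter{seg}\noindent\textbf{(\theseg)}\ }
\newtheorem*{theorem}{Theorem}
\newtheorem*{corollary}{Corollary}
\newtheorem*{proposition}{Proposition}
\newtheorem*{lemma}{Lemma}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Fbar}{\overline{\FF}_p}
\newcommand{\Mbar}{\overline{M}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}

\begin{document}

\title{Equivariant Completions with Finitely Many Orbits}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\scshape Abstract.\ }
A non-spherical homogeneous space $G/H$ of a reductive group may still
have an equivariant completion with finitely many orbits. We show that
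over $\Fbar$ such a completion exists for every finite subgroup scheme
$H$, and for every subgroup $H$ of a Levi subgroup $L$ whose identity
component is normal in $L$. We construct smooth completions of this kind
for Frobenius-twisted diagonal subgroups and, in every characteristic,
for $G$ acting on itself by left translation.

\section*{Introduction}

Let $G$ be a connected reductive group over an algebraically closed field
$k$, and let $H$ be a closed subgroup. By a \emph{completion} of $G/H$ we
mean a projective $G$-variety which contains $G/H$ as a dense open orbit.
We call it \emph{orbit-finite} if it consists of finitely many orbits.

In characteristic zero, Akhiezer \cite{Ak} showed that \emph{all}
embeddings of $G/H$ have finitely many orbits exactly when $G/H$ is
spherical. Arzhantsev and Timashev \cite{AT} treated the corresponding
question for affine embeddings, and Popov \cite{Po} treated it for all
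orbit closures of a given group. We refer to \cite{Ar} for a survey.

Here we ask when $G/H$ has \emph{at least one} orbit-finite completion.
Non-spherical examples come from the embeddings of $\SL_2$ \cite{LV} and
from multiple flag varieties of finite type \cite{MWZ}, but I know of no
general answer. The spaces furthest from being spherical are those for
which $H$ is finite. For these the standard completions do not help: if
$G$ is adjoint and non-trivial, left translation has infinitely many
orbits on the boundary of the wonderful compactification.

Our main result is the following (see \eqref{toric} and \eqref{main}).

\begin{theorem}
Let $L$ be a Levi subgroup of a parabolic subgroup of $G$, and let $H$ be
a closed subgroup of $L$.
\begin{enumerate}
\item[\upshape(1)] If $H$ contains the derived group of $L$, then $G/H$
has a smooth orbit-finite completion.
\item[\upshape(2)] Let $\alpha,\beta\colon L\to M$ be surjective
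homomorphisms of algebraic groups such that $d\alpha=0$ and $d\beta$ is
surjective. If $H=\{l\in L\mid\alpha(l)=\beta(l)\}$, then $G/H$ has a
smooth orbit-finite completion. If $H$ has finite index in this group,
then $G/H$ has a normal orbit-finite completion.
\end{enumerate}
\end{theorem}

This settles the question for finite stabilizers over $\Fbar$, with no
condition on $p$ or on the order of the stabilizer.

\begin{corollary}
Let $k=\Fbar$. Then $G/H$ has a normal orbit-finite completion for every
finite subgroup scheme $H$ of $G$. More generally, this holds for every
subgroup scheme $H$ of a Levi subgroup $L$ such that $H^0_{\rm red}$ is
normal in $L$.
\end{corollary}

These results fall short of a solution of the general problem. We do not
decide it for arbitrary reductive $H$, nor for arbitrary finite $H$ in
characteristic zero, and we do not claim that the completions in the
corollary are smooth. Part (1) of the theorem is elementary and may be
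familiar to specialists.

Part (2) rests on the fact that a Frobenius twist removes the continuous
parameters from conjugation. The inductive method goes back to B\'edard
and Lusztig \cite{Lu}. Its Frobenius-linear form is due to Moonen and
Wedhorn \cite{MW} and, for general isogenies, to Pink, Wedhorn and Ziegler
\cite{PWZ}. Related partitions of the wonderful compactification are
studied in \cite{He} and \cite{LY}. For $M=L$ and $\alpha$ a Frobenius
map, the open $(G\times G)$-orbit of our variety is, up to the order of the
factors, the variety $X_J$ of \cite{We},~(3.2). The Lang covering of
$\PGL_n$ was compactified by Lafforgue \cite{La}. We need a variant of the
finiteness statement in which the two homomorphisms may have kernels of
positive dimension, and we prove it in full.

Section~1 contains two operations on completions. Part (1) of the theorem
is proved in Section~2. The finiteness statement is the subject of
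Section~3, and part (2) is deduced from it in Section~4. The last section
gives the corollary and further examples.

\section{Operations on completions}

\seg
Algebraic groups and their subgroups are smooth and affine unless we speak
of subgroup schemes. Orbits are orbits on $k$-points. The unipotent
radical of a group $P$ is denoted by $U_P$. A surjective homomorphism is
smooth if and only if its differential is surjective, if and only if its
scheme-theoretic kernel is smooth.

\seg\label{bundle}
Let $P$ be a parabolic subgroup of a connected reductive group $G$, and
let $Y$ be a normal projective $P$-variety. Then $Y$ has a $P$-linearized
ample line bundle. Hence the associated bundle $G\times^PY$ over $G/P$ is
a normal projective $G$-variety, which is smooth if $Y$ is smooth. Its
$G$-orbits correspond bijectively to the $P$-orbits in $Y$. The stabilizer
scheme of $[1,y]$ in $G$ is the stabilizer scheme of $y$ in $P$.

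In particular, suppose that $U_P\subset H\subset P$ and that $Y$ is a
normal orbit-finite completion of $(P/U_P)/(H/U_P)$. Then $G\times^PY$ is
a normal orbit-finite completion of $G/H$.

\seg\label{cover}
The second operation is passage to a finite cover.

\begin{lemma}
Let $\varphi\colon G\to G'$ be an isogeny of connected algebraic groups.
Let $H\subset G$ and $H'\subset G'$ be subgroup schemes of the same
dimension such that $H\subset\varphi^{-1}(H')$. If $G'/H'$ has an
orbit-finite completion, then $G/H$ has a normal orbit-finite completion.
\end{lemma}

\begin{proof}
Let $X'$ be the given completion, and let $G$ act on it through $\varphi$.
This does not change the orbits, and the open orbit becomes
$G/\varphi^{-1}(H')$. So we may assume that $G=G'$ and $H\subset H'$.

The morphism $G/H\to G/H'$ is finite, because its base change along the
faithfully flat morphism $G\to G/H'$ is the projection
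$G\times(H'/H)\to G$. Let $\nu\colon X\to X'$ be the normalization of $X'$
in the function field of $G/H$. Then $\nu$ is finite and $X$ is
projective. As $G/H$ is smooth, $\nu^{-1}(G/H')=G/H$.

Since $G$ is smooth, $G\times X$ is the normalization of $G\times X'$ in
the function field of $G\times G/H$. The automorphisms
$(g,x)\mapsto(g,gx)$ of $G\times X'$ and of $G\times G/H$ are compatible,
so they induce an automorphism of $G\times X$. Thus the action of $G$ on
$G/H$ extends to $X$, and $\nu$ is equivariant.

Choose one point in each orbit of $X'$. Every orbit of $X$ meets the
inverse image of this finite set, and that inverse image is finite.
\end{proof}

\section{Completions with toric fibres}

\seg
For the rest of the paper $G$ is connected reductive, and $P$ and $P^-$
denote opposite parabolic subgroups whenever they occur together. Their
intersection $L=P\cap P^-$ is a common Levi subgroup. This equality holds
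scheme-theoretically. We fix a maximal torus $T$ of $L$ and write $W$ and
$W_L$ for the Weyl groups of $G$ and $L$.

\seg\label{toric}
The following is a more precise form of part (1) of the theorem. The
characteristic of $k$ is arbitrary.

\begin{proposition}
Let $[L,L]\subset H\subset L$ and put $r=\dim L/H$. Then $G/H$ has a
smooth completion with exactly
\[
(2^{r+1}-1)\cdot\#(W_L\backslash W/W_L)
\]
orbits.
\end{proposition}

\begin{proof}
The quotient $S=L/H$ is a torus. Identify it with the open orbit of the
toric variety $\PP^r$, and let $P$ act on $\PP^r$ through $P\to L\to S$.
By \eqref{bundle},
\[
X=G\times^P(G/P^-\times\PP^r)
\]
is smooth and projective. Its dimension is $2\dim U_P+r=\dim G/H$. The
stabilizer scheme of the point $[1,(1\cdot P^-,1)]$ is the kernel of
$P\cap P^-=L\to S$, which is $H$. Hence $X$ is a completion of $G/H$.

By the Bruhat decomposition, the $P$-orbits in $G/P^-$ are indexed by
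$W_L\backslash W/W_L$, and each of them contains a point $y$ fixed by $T$.
The $P$-orbits in $Py\times\PP^r$ correspond to the orbits of the
stabilizer $P_y$ in $\PP^r$. As $T\subset P_y$ maps onto $S$, these are
the $2^{r+1}-1$ orbits of $S$.
\end{proof}

\section{A finiteness statement}

\seg\label{datum}
A \emph{semilinear datum} on $G$ is a tuple $(P,Q,M,\alpha,\beta)$, where
$P$ and $Q$ are parabolic subgroups of $G$, where $M$ is a connected
reductive group, and where
\[
\alpha\colon P\to M,\qquad\beta\colon Q\to M
\]
are surjective homomorphisms such that $d\alpha=0$ and $\beta$ is smooth.
As $M$ is reductive, $\alpha$ is trivial on $U_P$ and $\beta$ is trivial
on $U_Q$. The \emph{group of the datum} is
\[
E=\{(a,b)\in P\times Q\mid\alpha(a)=\beta(b)\}.
\]
It acts on $G$ by $(a,b)\cdot g=agb^{-1}$.

\seg\label{finite}
For zip data the next result is contained in \cite{MW} and \cite{PWZ}. We
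use the same kind of induction.

\begin{proposition}
The group of a semilinear datum on $G$ has finitely many orbits in $G$.
\end{proposition}

\begin{proof}
We argue by induction on $\dim G$. There are finitely many double cosets
$PxQ$, so it suffices to consider one of them. After multiplying on the
right by $x^{-1}$, replacing $Q$ by $xQx^{-1}$ and transporting $\beta$,
we may assume that $x=1$. Put $R=P\cap Q$.

The set $PQ$ is the quotient of $P\times Q$ by the diagonal copy of $R$.
The map $(a,b)\mapsto\alpha(a)^{-1}\beta(b)$ identifies
$E\backslash(P\times Q)$ with $M$. Hence the $E$-orbits in $PQ$ correspond
bijectively to the $R$-orbits in $M$ for the action
\[
r\cdot m=\alpha(r)\,m\,\beta(r)^{-1}.
\]
We have to show that these are finite in number.

Suppose first that $\dim M=\dim G$. Then $P=Q=R=G$. Since $d\alpha=0$ and
$d\beta$ is surjective, the orbit map $r\mapsto r\cdot m$ has surjective
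differential for every $m$. So every orbit is open, and there is only one
because $M$ is connected. This is Lang's argument, and it also covers the
case $\dim G=0$.

Now suppose that $\dim M<\dim G$. We will describe the image of $R$ in
$M\times M$ by a semilinear datum on $M$. Choose a maximal torus of $G$
contained in $R$, let $L_P$ and $L_Q$ be the Levi subgroups of $P$ and $Q$
which contain it, and put $K=L_P\cap L_Q$. By \cite{DM}, Proposition~2.1,
\[
R=K\,(L_P\cap U_Q)\,(U_P\cap L_Q)\,(U_P\cap U_Q).
\]
Moreover, $L_P\cap Q$ is a parabolic subgroup of $L_P$ with Levi subgroup
$K$ and unipotent radical $L_P\cap U_Q$, and likewise with $P$ and $Q$
interchanged. Therefore
\[
P_1=\alpha(L_P\cap Q),\qquad Q_1=\beta(P\cap L_Q)
\]
are parabolic subgroups of $M$. They have Levi subgroups $\alpha(K)$ and
$\beta(K)$, and unipotent radicals $\alpha(L_P\cap U_Q)$ and
$\beta(U_P\cap L_Q)$. As $\alpha$ kills $U_P$ and $\beta$ kills $U_Q$, the
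image of $R$ in $M\times M$ is
\[
E_1=\{(u\alpha(c),v\beta(c))\mid u\in U_{P_1},\ v\in U_{Q_1},\ c\in K\}.
\]

The restriction of $\beta$ to $L_Q$ is smooth, so its scheme-theoretic
kernel is smooth. The group $K$ is the scheme-theoretic centralizer of a
torus in $L_Q$, and the fixed point scheme of a torus acting on a smooth
scheme is smooth. Hence the scheme-theoretic kernel $N$ of $\beta|_K$ is
smooth, and $\beta$ induces an isomorphism $K/N\to\beta(K)$. Put
\[
M_1=\alpha(K)/\alpha(N),
\]
which is a connected reductive group. We have surjective homomorphisms
\[
\alpha_1\colon Q_1\to\beta(K)\cong K/N\to M_1,\qquad
\beta_1\colon P_1\to\alpha(K)\to M_1,
\]
where the last map in $\alpha_1$ is induced by $\alpha$. The homomorphism
$\beta_1$ is smooth. As $K\to K/N$ is surjective on Lie algebras and
$d\alpha=0$, we have $d\alpha_1=0$. Thus
$(Q_1,P_1,M_1,\alpha_1,\beta_1)$ is a semilinear datum on $M$.

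Let $a=u\alpha(c')\in P_1$ and $b=v\beta(c)\in Q_1$. Then
$\beta_1(a)=\alpha_1(b)$ if and only if $\alpha(c')=\alpha(cn)$ for some
$n\in N$. As $\beta(cn)=\beta(c)$, this holds if and only if
$(a,b)\in E_1$. So $E_1$ is the group of the new datum with its two
factors interchanged, and $m\mapsto m^{-1}$ matches the orbits of the two
groups. By the induction hypothesis there are finitely many.
\end{proof}

\section{The twisted completion}

\seg\label{Mbar}
Let $M$ be a connected reductive group. We use the following fact on
toroidal embeddings, which holds in every characteristic (\cite{BK},
Section~6.2). There is a smooth projective $(M\times M)$-variety $\Mbar$
which contains $M$, with its two-sided action, as a dense open orbit and
has finitely many orbits. Each orbit contains a point
\[
x_\lambda=\lim_{t\to0}\lambda(t)
\]
for some cocharacter $\lambda$ of $M$.

Let $M_\lambda$ be the centralizer of $\lambda$. Let $M^+_\lambda$ be the
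parabolic subgroup of those $m$ for which $\lambda(t)m\lambda(t)^{-1}$ has
a limit as $t\to0$, and let $M^-_\lambda$ be the opposite parabolic
subgroup. We write $\pi^\pm\colon M^\pm_\lambda\to M_\lambda$ for the
projections.

\begin{lemma}
If $a\in M^-_\lambda$ and $b\in M^+_\lambda$ satisfy $\pi^-(a)=\pi^+(b)$,
then $(a,b)$ fixes $x_\lambda$.
\end{lemma}

\begin{proof}
The diagonal of $M_\lambda$ fixes every $\lambda(t)$, hence $x_\lambda$.
For $u\in\ker\pi^-$ we have $u\lambda(t)=\lambda(t)u_t$, where
$u_t=\lambda(t)^{-1}u\lambda(t)$ tends to $1$. Passing to the limit shows
that $(u,1)$ fixes $x_\lambda$. In the same way $(1,v)$ fixes $x_\lambda$
for $v\in\ker\pi^+$. These three kinds of elements generate the group in
question.
\end{proof}

\seg\label{defX}
Let $\alpha,\beta\colon L\to M$ be surjective homomorphisms such that
$d\alpha=0$ and $\beta$ is smooth. Then $M$ is connected reductive. The
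morphism
\[
L\to M,\qquad l\mapsto\alpha(l)\beta(l)^{-1}
\]
has surjective differential everywhere. Its scheme-theoretic fibre over
$1$ is therefore a smooth subgroup $H_{\alpha,\beta}$ of $L$, of dimension
$\dim L-\dim M$.

Extend $\alpha$ to $P^-$ and $\beta$ to $P$, trivially on the unipotent
radicals. Then $P^-\times P$ acts on $\Mbar$ through $\alpha\times\beta$.
We set
\[
X=(G\times G)\times^{P^-\times P}\Mbar
\]
and let $G$ act on $X$ through the diagonal of $G\times G$.

\seg\label{main}
We can now prove part (2) of the theorem in the introduction.

\begin{theorem}
The variety $X$ is a smooth orbit-finite completion of
$G/H_{\alpha,\beta}$. For every subgroup $H$ of finite index in
$H_{\alpha,\beta}$, the space $G/H$ has a normal orbit-finite completion.
\end{theorem}

\begin{proof}
By \eqref{bundle}, $X$ is smooth and projective. Its dimension is
\[
2\dim U_P+\dim M=\dim G-\dim H_{\alpha,\beta}.
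\]
The stabilizer scheme of $[1,1,1]$ in $G$ lies in $P^-\cap P=L$, and there
it is defined by the equation $\alpha(l)\beta(l)^{-1}=1$. So the orbit of
this point is isomorphic to $G/H_{\alpha,\beta}$, and it is open in $X$.

As $\alpha\times\beta$ is surjective, the $(G\times G)$-orbits in $X$
correspond to the $(M\times M)$-orbits in $\Mbar$. There are finitely many
of them, and each is the orbit $O_\lambda$ of a point $[1,1,x_\lambda]$.
It remains to show that $G$ has finitely many orbits in $O_\lambda$.

Put
\[
P'=\alpha^{-1}(M^-_\lambda)_{\rm red}\subset P^-,\qquad
Q'=\beta^{-1}(M^+_\lambda)\subset P.
\]
The inverse image of a parabolic subgroup under a surjective homomorphism
contains a Borel subgroup. Hence $P'$ and $Q'$ are parabolic subgroups of
$G$. The homomorphisms
\[
\alpha'=\pi^-\circ\alpha\colon P'\to M_\lambda,\qquad
\beta'=\pi^+\circ\beta\colon Q'\to M_\lambda
\]
are surjective, and $d\alpha'=0$. The homomorphism $\beta'$ is smooth,
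since it is the composition of a base change of $\beta$ with $\pi^+$. Thus
$(P',Q',M_\lambda,\alpha',\beta')$ is a semilinear datum on $G$. Let $E'$
be its group.

By \eqref{Mbar}, $E'$ fixes $[1,1,x_\lambda]$. So $O_\lambda$ is an
equivariant image of $(G\times G)/E'$. The map $(g,h)\mapsto g^{-1}h$
identifies the orbits of the diagonal in $(G\times G)/E'$ with the orbits
of $E'$ in $G$. By \eqref{finite} there are finitely many of these.

The last assertion of the theorem follows from \eqref{cover}.
\end{proof}

\section{Applications}

\seg
Taking $L=T$ in \eqref{toric}, we obtain the following result over any
algebraically closed field.

\begin{corollary}
If $H$ is contained in a torus of $G$, then $G/H$ has a smooth
orbit-finite completion. In particular, if $G$ has rank $r$, then $G$
acting on itself by left translation has a smooth completion with
$(2^{r+1}-1)\cdot\#W$ orbits.
\end{corollary}

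\seg\label{cor}
Next we prove the corollary stated in the introduction. Finite subgroup
schemes are the case where $L=G$ and $H^0_{\rm red}=1$.

\begin{corollary}
Let $k=\Fbar$, and let $H$ be a subgroup scheme of $L$ such that
$N=H^0_{\rm red}$ is normal in $L$. Then $G/H$ has a normal orbit-finite
completion.
\end{corollary}

\begin{proof}
Put $M=L/N$, and let $\beta\colon L\to M$ be the quotient map. It is
smooth, and $\Gamma=H/N$ is a finite subgroup scheme of $M$. Choose a
model of $G$ over a finite field $\FF_q$ such that $L$, $N$ and $H$ are
defined over $\FF_q$. Denote the $q$-Frobenius endomorphisms of $G$ and
$M$ by $F$.

After replacing $q$ by a power, we may assume that
$\Gamma(k)\subset M(\FF_q)$ and that $F$ kills the infinitesimal group
scheme $\Gamma^0$. Then $F$ maps $\Gamma$ scheme-theoretically into
$M(\FF_q)$.

Put $\alpha=F\circ\beta$. This homomorphism is surjective and has zero
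differential, and
\[
H_{\alpha,\beta}=\beta^{-1}(M(\FF_q)).
\]
This group has the same dimension as $H$, and
$H\subset F^{-1}(H_{\alpha,\beta})$ because $F$ commutes with $\beta$. By
\eqref{main}, $G/H_{\alpha,\beta}$ has an orbit-finite completion. Now
apply \eqref{cover} to the isogeny $F\colon G\to G$.
\end{proof}

\seg
The theorem also applies to connected subgroups which are not normal in
$L$. Let $k$ be any algebraically closed field of characteristic $p>0$,
and let $F$ raise the entries of a matrix to the $p$-th power.

\begin{corollary}
Let $m\geq1$ and $0=e_1<e_2<\dots<e_n$ be integers. Let $H$ be the group
of block diagonal matrices
\[
\operatorname{diag}\bigl(F^{e_1}(g),\dots,F^{e_n}(g)\bigr),
\qquad g\in\GL_m.
\]
Then $\GL_{mn}/H$ has a smooth orbit-finite completion.
\end{corollary}

\begin{proof}
Take $L=\GL_m^n$ and $M=\GL_m^{n-1}$, and define
\begin{align*}
\alpha(g_1,\dots,g_n)&=\bigl(F^{e_2-e_1}(g_1),\dots,
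F^{e_n-e_{n-1}}(g_{n-1})\bigr),\\
\beta(g_1,\dots,g_n)&=(g_2,\dots,g_n).
\end{align*}
Both homomorphisms are surjective, and $\beta$ is smooth. As the $e_i$ are
strictly increasing, $d\alpha=0$. Since $H_{\alpha,\beta}=H$, the claim
follows from \eqref{main}.
\end{proof}

\end{document}
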